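\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
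\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{A Short Proof of the Global Steady Prandtl Expansion\\ Over a Moving Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer proved that steady Navier-Stokes flows over a moving wall obey Prandtl's boundary layer expansion on the entire quadrant $[1,\infty)\times[0,\infty)$, provided that the speeds of the wall and of the outer flow are close. We give a short and complete proof of this theorem. The profiles are controlled by one barrier function and scaling. The remainder is obtained by contraction, as a perturbation of the constant-coefficient Oseen system. This is made possible by the Jacobian structure of the transport terms and by an $L^2_xL^\infty_y$ bound on the normal velocity, which together remove the need for higher order energy estimates. The expansion holds at every order, with a smallness threshold independent of the order.
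\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary Navier-Stokes system for a planar velocity field $\mathbf{U}^{NS}=(U^{NS},V^{NS})$,
\begin{equation}\label{NS}
\mathbf{U}^{NS}\cdot\nabla \mathbf{U}^{NS}+\nabla P^{NS}=\eps\Delta \mathbf{U}^{NS},\qquad \nabla\cdot \mathbf{U}^{NS}=0,
\end{equation}
for $(X,Y)$ in the quadrant $\Omega=(1,\infty)\times(0,\infty)$. The outer Euler flow is $(1,0)$, and the wall slides at a slightly different speed:
\begin{equation}
\mathbf{U}^{NS}(X,0)=(1-\delta,0).
\end{equation}
Prandtl's theory predicts that, as $\eps\to0$, the two speeds are joined across a layer of width $\sqrt{\eps X}$. For small $\delta$, Iyer \cite{Iyer} confirmed this on all of $\Omega$, in a monograph of three parts. \textit{Our purpose is to give a much shorter proof of his theorem.} No result of \cite{Iyer} is used.

\subsection*{Boundary Layer Expansion}

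We write $h=\sqrt\eps$ throughout, and set
\[
x=X,\qquad y=Y/h,\qquad [U^\eps,V^\eps,P^\eps](x,y)=[U^{NS},V^{NS}/h,P^{NS}](X,Y).
\]
With $\Delta_\eps=\eps\p_x^2+\p_y^2$, the system \eqref{NS} becomes
\begin{align}
U^\eps U^\eps_x+V^\eps U^\eps_y+P^\eps_x-\Delta_\eps U^\eps&=0,\label{NS1}\\
U^\eps V^\eps_x+V^\eps V^\eps_y+\eps^{-1}P^\eps_y-\Delta_\eps V^\eps&=0,\label{NS2}\\
U^\eps_x+V^\eps_y&=0.\label{NS3}
\end{align}
The expansion of order $n$ is
\begin{align}
U^\eps&=1+\sum_{i=0}^{n-1}h^iu^i_p+\sum_{i=1}^{n}h^iu^i_e+h^n\hat u^n_p+\eps^{\frac n2+\gamma}u,\label{exp1}\\
V^\eps&=\sum_{i=0}^{n-1}h^i\big(v^i_p+v^{i+1}_e\big)+h^n\hat v^n_p+\eps^{\frac n2+\gamma}v,\label{exp2}\\
P^\eps&=\sum_{i=1}^nh^iP^i_e+\eps\big(P^a_e+P^a_p\big)+\eps^{\frac n2+\gamma}P.\label{exp3}
\end{align}
The Euler profiles are functions of $(x,Y)$. They satisfy $P^i_e=-u^i_e$ and the Cauchy-Riemann equations
\begin{equation}\label{CR}
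u^i_{ex}+v^i_{eY}=0,\qquad u^i_{eY}=v^i_{ex}.
\end{equation}
The Prandtl profiles are functions of $(x,y)$, with $v^i_p=\int_y^\infty u^i_{px}$. At leading order, $\bar u=1+u^0_p$ and $\bar v=v^0_p-v^0_p(x,0)$ solve the Prandtl equation
\begin{equation}\label{Pr}
\bar u\bar u_x+\bar v\bar u_y=\bar u_{yy},\qquad \bar v=-\int_0^y\bar u_x .
\end{equation}
The later layers solve its linearization, $\cL u^i_p=f^i$, where $f^i$ is determined by the earlier profiles and
\begin{equation}\label{L}
\cL u:=\bar uu_x+\bar u_xu+\bar vu_y-\bar u_y\int_0^yu_x-u_{yy}.
\end{equation}
The final layer $[\hat u^n_p,\hat v^n_p]$ is a modification of $[u^n_p,v^n_p]$ whose normal component vanishes both on the wall and at infinity. The auxiliary pressures $P^a_e,P^a_p$ are bounded uniformly in $\eps$. We call $[u,v,P]$ the remainder.

\subsection*{Boundary Data:}

On the wall $y=0$ we require
\begin{equation}\label{wall}
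\begin{gathered}
u^0_p=-\delta,\qquad u^i_p+u^i_e=v^{i-1}_p+v^i_e=0\quad(1\le i\le n),\\
\hat u^n_p+u^n_e=\hat v^n_p=0,\qquad u=v=0.
\end{gathered}
\end{equation}
At the in-flow boundary and at infinity we require, for $0\le i\le n$ and every $m$,
\begin{equation}\label{inflow}
\begin{gathered}
u^i_p(1,y)=U_i(y),\qquad u(1,y)=v(1,y)=0,\\
y^m[u^i_p,v^i_p],\ [\hat u^n_p,\hat v^n_p],\ [u,v]\to0\ \text{ as }y\to\infty,\qquad [u,v]\to0\ \text{ as }x\to\infty .
\end{gathered}
\end{equation}
As in \cite{Iyer}, the in-flow values of the Euler profiles and of the final layer are produced by the construction, so $U_n$ is only an auxiliary datum. The data are smooth and rapidly decreasing:
\begin{equation}\label{data}
\|\langle y\rangle^m\p_y^jU_i\|_{L^\infty}<\infty\qquad\text{for all }m,j\ge0 .
\end{equation}
They also satisfy the usual parabolic compatibility conditions, that is, the conditions for each layer to be smooth up to the corner $(1,0)$. These restrict only the Taylor series of $U_i$ at $0$, and they begin with $U_0(0)=-\delta$, $U_0''(0)=0$, $U_i(0)=-u^i_e(1,0)$. To avoid counting derivatives we impose them to all orders, although only finitely many are used for a given $n$. The one quantity that has to be small is
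\begin{equation}\label{small}
\delta_*:=\sum_{j=0}^2\|\langle y\rangle^3\p_y^jU_0\|_{L^\infty}\ \ge|\delta| .
\end{equation}
The hypotheses of \cite{Iyer} include $\delta_*\to0$ as $\delta\to0$.

\subsection*{Main Result:}

We measure the remainder in the norm of \cite{Iyer}. Here and below, $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{definition}\label{defZ}
Let $\rho_1=1$, and let $\rho_2,\rho_3,\zeta_3$ be cut-off functions of $x$, with values in $[0,1]$, which vanish for $x\le\frac32$ and equal $1$ for large $x$. Set
\begin{align*}
\|u,v\|_{X_{k+1}}&=\|(\rho_{k+1}x)^k\p_x^ku_y\|+\|(\rho_{k+1}x)^{k+\frac12}\p_x^k(hv_x,v_y)\|,\qquad k=0,1,2,\\
\|u,v\|_{Y_2}&=\|xu_{xy}\|+\|x^{\frac32}(hv_{xx},v_{xy})\|+\|u_{yy}\|_{L^2(x\le2000)},\\
\|u,v\|_{Y_3}&=\|\zeta_3x^2u_{xxy}\|+\|\zeta_3x^{\frac52}(hv_{xxx},v_{xxy})\|.
\end{align*}
Given exponents $N_2\ge1$ and $N_3,\dots,N_7\ge0$, set
\begin{align*}
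\|u,v\|_Z={}&\sum_{k=1}^3\|u,v\|_{X_k}+\eps^{N_2}\|u,v\|_{Y_2}+\eps^{N_3}\|u,v\|_{Y_3}+\eps^{N_4}\|(x^{\frac14}u,x^{\frac12}hv)\|_{L^\infty}\\
&+\eps^{N_5}\|(x^{\frac54}u_x,x^{\frac32}hv_x)\|_{L^\infty(x\ge20)}+\eps^{N_6}\sup_{x\ge20}x^{\frac12}\|u_y\|_{L^2_y}\\
&+\eps^{N_7}\Big(\int_{20}^\infty x^4\|hv_{xx}\|_{L^\infty_y}^2\ud x\Big)^{\frac12}.
\end{align*}
The space $Z$ consists of the pairs of finite norm which are $X_1$-limits of divergence-free fields in $C_c^\infty(\Omega)$.
\end{definition}

\begin{theorem}\label{main}
There are universal constants $\delta_0,c>0$ with the following property. Let $n\ge1$ and $0\le\gamma\le\frac12$, and let $U_0,\dots,U_n$ be compatible data satisfying \eqref{data} and $\delta_*\le\delta_0$. Then for $0<\eps\le\eps_0$ the system \eqref{NS1}--\eqref{NS3} has a solution on $\Omega$ of the form \eqref{exp1}--\eqref{exp3}, which satisfies \eqref{wall}--\eqref{inflow} and whose remainder lies in $Z$, with
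\begin{equation}\label{mainest}
\|u,v\|_Z\le C_n\,\eps^{\frac12-\gamma}.
\end{equation}
This is the only remainder in $Z$ with $\|u,v\|_{X_1}\le c\,\eps^{\frac14-\frac n2-\gamma}$. The constants $\eps_0$ and $C_n$ depend only on $n$ and on finitely many of the norms \eqref{data}.
\end{theorem}

\begin{corollary}[Uniform Inviscid Limit]\label{cor}
The solution of Theorem \ref{main} satisfies, throughout $\Omega$,
\[
|U^{NS}-1-u^0_p|\le C_n\sqrt\eps\,X^{-\frac14},\qquad |V^{NS}-\sqrt\eps\,(v^0_p+v^1_e)|\le C_n\,\eps\,X^{-\frac12}.
\]
\end{corollary}

\begin{remark}
These statements give Theorem 1.2 and Corollary 1.3 of \cite{Iyer}. There $n$ and the $N_i$ are large, $\gamma<\frac14$, and the bound is $\eps^{\frac14-\gamma-\kappa}$. Uniqueness is proved there among remainders obeying that bound; the radius of our uniqueness ball tends to infinity as $\eps\to0$.

Two conventions in the construction differ. First, \cite{Iyer} keeps some higher order terms in the equation of each layer. We match powers of $h$ exactly, so that the $u^i_p$ and their compatibility conditions do not depend on $\eps$. Second, the final layer, which the theorem leaves implicit, is formed in \cite{Iyer} with a cut-off and here with a harmonic correction, see \eqref{final}. This accounts for the better power of $\eps$. Our stability result, Theorem \ref{thmIII}, is stated for a general approximate solution and involves neither convention.
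\end{remark}

\subsection*{Existing Literature:}

The steady Prandtl equation was solved by Oleinik, see \cite{OS}, and its behavior far downstream was found by Serrin \cite{Serrin}. Both use the von Mises transformation and the maximum principle. Wang and Zhang \cite{WZ} later obtained decay rates for derivatives by constructing barriers. We use the same tools, in the easier situation where the equation is uniformly parabolic.

Guo and Nguyen \cite{GN} justified the steady expansion over a short moving plate, by coupling the energy estimate to a positivity estimate. The work closest to ours is \cite{Iyer}, which made this scheme global in $x$; we know of no other proof of its main theorem. For a wall at rest the problem is degenerate and harder. It was treated on bounded intervals by Guo and Iyer \cite{GI} and by Gao and Zhang \cite{GZ}, for periodic shear layers by G\'erard-Varet and Maekawa \cite{GM}, and globally near the Blasius flow by Iyer and Masmoudi \cite{IM}. Recent extensions include walls with strong suction \cite{MW} and axisymmetric pipes \cite{GLMZ}.

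Several ingredients below are borrowed. From \cite{GN} and \cite{Iyer} we take the positivity multiplier, in the weighted form $xv$ of \cite{Iyer}. From \cite{Iyer} we also take the use of Hardy's inequality to exchange $y$ for $\sqrt x$, the observation that the purely Eulerian terms form a gradient, and the appeal to \cite{BR} at the corner. The unknown $W$ of Lemma \ref{lemP} is the linearized von Mises variable, versions of which appear in \cite{GI, IM}. Perturbing off the Oseen system is classical for exterior flows \cite{FS}, and the integration by parts in Lemma \ref{lemJ} is the one familiar from Wente's inequality \cite{Wente}.

We now explain where the savings come from.

\subsection*{Profiles by Scaling (Chapter I):}

The remainder analysis needs upper bounds on the profiles, but not their asymptotics. We therefore construct no self-similar front and perform no energy estimates on the layers. One barrier bounds all of the Prandtl layers, and their derivatives are then bounded by rescaling. All correctors are placed in classes with the same decay, $x^{-1/2}$, so the induction loses nothing from one order to the next. The error is estimated by Taylor's formula in $h$.

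\subsection*{Perturbation of the Oseen System (Chapter II):}

The energy norm controls $\|u_y\|$ and $\|x^{1/2}u_x\|$, but misses $\|x^{-1/2}u\|$ by a logarithm. This causes two difficulties in \cite{Iyer}. The first is that $vu_y$ is estimated there through the pointwise bound $|v|\lesssim x^{-1/2}$, whose proof takes three orders of energy and positivity estimates. We exchange the roles of the two factors:
\begin{equation}\label{idea1}
\|x^{\frac12}vu_y\|\le\|v\|_{L^2_xL^\infty_y}\ \sup_x x^{\frac12}\|u_y\|_{L^2_y}.
\end{equation}
The first factor turns out to be controlled by the lowest energy norm (Lemma \ref{lemV}), and the second by Stokes regularity.

The second difficulty is that a term $\iint bu_yg$, with a drift $b$ of size $x^{-1/2}$, appears to diverge unless $g=u$. This is why \cite{Iyer} keeps the transport terms on the left of the equation and does not use a contraction. However, if $B$ is a stream function of the drift $(a,b)$, then
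\begin{equation}\label{idea2}
\iint(af_x+bf_y)\,g=\iint B\,(f_xg_y-f_yg_x),
\end{equation}
and $|B|\lesssim x^{1/2}$ is exactly the weight carried by the energy norm. Every variable coefficient can therefore be moved to the right side. Only the Oseen operator remains, and one positivity estimate suffices for it. The higher derivatives in the norm $Z$ follow by applying that same estimate to difference quotients under dilation in $x$.

\subsection*{A Single Contraction (Chapter III):}

With these estimates, existence and uniqueness both follow from the contraction mapping theorem. This replaces the regularized systems, the compactness arguments and the separate uniqueness estimates of \cite{Iyer}.

\subsection*{Notation and Important Parameters}

We assume $0<\eps\le1$. The symbols $C$ and $\lesssim$ refer to universal constants, while $C_n$ may depend on $n$ and on finitely many of the norms \eqref{data}. We put $z=y/\sqrt x$ and $\nabla_\eps=(h\p_x,\p_y)$. A velocity field is written $\bw=(w_1,w_2)=(u,hv)$, and is called \emph{solenoidal} if $u_x+v_y=0$. For such a field, define
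\[
T_{\bw}=u\p_x+v\p_y,\qquad D=(x-1)\p_x,\qquad \Gamma\bw=\big((D-1)w_1,\,Dw_2\big).
\]
Since $D\p_x=\p_x(D-1)$, the field $\Gamma\bw$ is again solenoidal, and
\begin{equation}\label{Leib}
D\,T_{\bw}f=T_{\Gamma\bw}f+T_{\bw}Df .
\end{equation}
We use freely the inequality $\|f\|_{L^\infty_y}^2\le2\|f\|_{L^2_y}\|f_y\|_{L^2_y}$, and Hardy's inequalities on a half-line: $\|f/t\|_{L^2}\le2\|f'\|_{L^2}$ when $f(0)=0$, and $\|\int_t^\infty g(s)\frac{\ud s}{s}\|_{L^2}\le2\|g\|_{L^2}$.

\part*{\centerline{Chapter I: Construction of Profiles}}
\addcontentsline{toc}{part}{Chapter I: Construction of Profiles}

\section{Overview of Results}

Let $[u_R,v_R,P_R]$ be the right sides of \eqref{exp1}--\eqref{exp3} with the remainder omitted. Introduce the weight
\[
\varrho=(y+\sqrt x)^{-1}+x^{-\frac34}.
\]

\begin{definition}
For a smooth solenoidal field $\bA=(a,hb)$, let $\|\bA\|_{\cA}$ be the least $\mu$ such that
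\begin{equation}\label{defA}
|a|+x^{\frac12}|b|+y^{\frac12}|a(1,y)|\le\mu,\qquad |\bA_x|\le\mu\varrho^2,\qquad |a_y|\le\mu\Big(\frac{\sqrt x}{y}+h\varrho\Big)\varrho .
\end{equation}
\end{definition}

The later chapters need only the following facts.

\begin{theorem}\label{thmI}
Let $\delta_*$ be smaller than a universal constant, and let $n\ge1$. There are profiles satisfying \eqref{wall}--\eqref{inflow} for which $[u_R,v_R,P_R]$ solves \eqref{NS2}--\eqref{NS3}, and solves \eqref{NS1} with an error $R$ on the right side. The field $\bA=(u_R-1,hv_R)$ and the error obey
\begin{gather}
\|\bA\|_{\cA}\le C\delta_*+C_nh^{\frac12},\qquad \|\Gamma\bA\|_{\cA}+\|\Gamma^2\bA\|_{\cA}\le C_n,\label{Aest}\\
\sum_{k=0}^2\|\varrho^{-1}D^kR\|\le C_nh^{n+1}.\label{Rest}
\end{gather}
\end{theorem}

We keep track of decay with three classes of functions. A function $f$, smooth on $\overline\Omega$, belongs to $\cP^\beta$ if
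\begin{equation}\label{class}
|\p_x^k\p_y^jf|\le C_{k,j,m}\,x^{-\beta-k-\frac j2}(1+z)^{-m}
\end{equation}
for all $k,j,m\ge0$. It belongs to $\cM^\beta$ if for each $k,j$ this holds for some real $m$, possibly negative. A function $g(x)$ belongs to $\cS^\beta$ if $|g^{(k)}|\le C_kx^{-\beta-k}$ for all $k$. The operators $\p_x$ and $\p_y$ raise $\beta$ by $1$ and by $\frac12$, respectively, and
\begin{equation}\label{rules}
\cM^\alpha\cdot\cP^\beta\subset\cP^{\alpha+\beta},\qquad \int_y^\infty:\cP^\beta\to\cP^{\beta-\frac12},\qquad \int_0^y:\cM^\beta\to\cM^{\beta-\frac12}.
\end{equation}
All statements about these classes are quantitative: each constant in a conclusion depends on finitely many constants in the hypotheses.

\section{The Leading Prandtl Layer, $u^0_p$}

\subsection{A Parabolic Lemma}

In this subsection the variables are $(x,\eta)\in\Omega$, with $x$ as time, and $z=\eta/\sqrt x$. We quote two facts of classical parabolic theory \cite[Chapters IV and V]{LSU}. In both, the initial and Dirichlet data are compatible, all given functions have bounded derivatives of every order, and $\mathcal B$ is the box $\{x_0-\frac12<x\le x_0,\ |\eta-\eta_0|<1\}\cap\overline\Omega$.

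\begin{itemize}
\item[(P1)] If $\frac12\le a\le2$, the equation $W_x=aW_{\eta\eta}+cW+f$ has a unique solution which is bounded for bounded $x$. It is smooth on $\overline\Omega$ and obeys the comparison principle. Each of its derivatives at $(x_0,\eta_0)$ is at most a constant times the sum of the suprema over $\mathcal B$ of $|W|$ and of finitely many derivatives of $f$ and of the data. The constant depends on finitely many derivatives of $a$ and $c$ in $\mathcal B$.

\item[(P2)] If the data take values in $[\frac12,2]$, the equation $q_x=(qq_\eta)_\eta$ has a solution which is smooth on $\overline\Omega$ and lies between the infimum and the supremum of the data. Each of its derivatives at $(x_0,\eta_0)$ is bounded in terms of finitely many derivatives of the data in $\mathcal B$.
\end{itemize}

When $x_0\ge2$ we always apply these estimates in the variables $(x/x_0,\eta/\sqrt{x_0})$. The box then corresponds to $x_0/2<x\le x_0$, so it avoids the initial line. In every case $1+z$ varies by a bounded factor over the box.

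\begin{lemma}\label{lemPar}
Let $\beta\in\{0,\frac12\}$, and suppose that
\begin{equation}\label{coef}
|a-1|+x|c|\le\tfrac1{200},\qquad |\p_x^k\p_\eta^ja|+x|\p_x^k\p_\eta^jc|\le C_{k,j}\,x^{-k-\frac j2}.
\end{equation}
Let $f\in\cP^{\beta+1}$, $g\in\cS^\beta$, and let $W_1$ be compatible and rapidly decreasing as in \eqref{data}. Then the solution of
\[
W_x=aW_{\eta\eta}+cW+f,\qquad W(x,0)=g(x),\qquad W(1,\eta)=W_1(\eta)
\]
belongs to $\cP^\beta$. For $m\ge2$, with $C_m$ depending on $m$ alone,
\begin{equation}\label{barrier}
x^\beta(1+z)^m|W|\le C_m\Big(\sup x^{\beta+1}(1+z)^m|f|+\sup x^\beta|g|+\sup(1+\eta)^m|W_1|\Big).
\end{equation}
\end{lemma}

\begin{proof}
For any function $G(z)$,
\[
(\p_x-a\p_\eta^2-c)\big[x^{-\beta}G\big]=x^{-\beta-1}\mathcal KG,\qquad \mathcal KG:=-aG''-\tfrac z2G'-(\beta+xc)G .
\]
Let $G_0=se^{-s^2/5}$, where $s=z+\frac12$. Then $G_0'=(\frac1s-\frac{2s}5)G_0$ and $G_0''=(\frac{4s^2}{25}-\frac65)G_0$, so that
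\[
-G_0''-\frac z2G_0'-\frac12G_0=\Big(\frac15+\frac{s^2}{25}-\frac s{10}+\frac1{4s}\Big)G_0\ge\frac{1+s^2}{50}\,G_0 .
\]
By \eqref{coef} it follows that $\mathcal KG_0\ge\frac1{100}G_0$. Next,
\[
(1+z)^m\,\mathcal K(1+z)^{-m}\ge\frac{mz}{2(1+z)}-\frac{2m(m+1)}{(1+z)^2}-\frac{101}{200},
\]
and the right side exceeds $\frac14$ for large $z$. Hence $G=A_mG_0+(1+z)^{-m}$ satisfies $\mathcal KG\ge\frac14(1+z)^{-m}$ for all $z\ge0$, if the constant $A_m$ is large enough. As $G$ is comparable to $(1+z)^{-m}$, comparing $\pm W$ with a multiple of $x^{-\beta}G$ proves \eqref{barrier}.

After rescaling, the coefficients have uniformly bounded derivatives by \eqref{coef}. So \eqref{barrier} and (P1) give all of the bounds \eqref{class}.
\end{proof}

\subsection{Solution of the Prandtl Equation}

If $U>0$ and $V=-\int_0^yU_x$, write $U(x,y)=Q(x,\eta)$ with $\eta=\int_0^yU$. The chain rule gives the von Mises identity
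\begin{equation}\label{vM}
UU_x+VU_y-U_{yy}=\tfrac12\big[(Q^2)_x-Q\,(Q^2)_{\eta\eta}\big].
\end{equation}

\begin{proposition}\label{prop0}
For small $\delta_*$, equation \eqref{Pr} has a solution $\bar u=1+u^0_p$ with $u^0_p\in\cP^0$, $u^0_p(x,0)=-\delta$ and $u^0_p(1,\cdot)=U_0$. It satisfies
\begin{equation}\label{u0small}
|u^0_p|+x|u^0_{px}|+x^{\frac12}|u^0_{py}|\lesssim\delta_*(1+z)^{-2},\qquad |v^0_p|\lesssim\delta_*x^{-\frac12}.
\end{equation}
Moreover, if $\bar u(x,y)=q(x,\eta)$ with $\eta=\int_0^y\bar u$, then $a=q$ and $c=q_x/q$ satisfy \eqref{coef}, and the classes $\cP^\beta$ are the same in the variables $(x,y)$ and $(x,\eta)$.
\end{proposition}

\begin{proof}
Let $q$ be given by (P2), with boundary value $1-\delta$ and with initial value $1+U_0$ expressed in the variable $\eta=\int_0^y(1+U_0)$. Then $|q-1|\le\delta_*$. The equation is invariant under our rescaling, so $|\p_x^k\p_\eta^jq|\le C_{k,j}x^{-k-j/2}$, and these constants are universal in the region $x\ge2$.

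The function $w=q^2-1$ solves $w_x=qw_{\eta\eta}$. By Lemma \ref{lemPar}, $w\in\cP^0$ and $|w|\lesssim\delta_*(1+z)^{-3}$. We claim that also
\begin{equation}\label{wx}
x|w_x|\lesssim\delta_*(1+z)^{-3}.
\end{equation}
For $x\ge4$ this follows from (P1), whose constants are universal there. For $x\le4$, observe that the bounded function $r=w_x$ solves
\[
r_x=qr_{\eta\eta}+\frac{r^2}{2q^2},\qquad r(x,0)=0,\qquad r(1,\eta)=2U_0''(y).
\]
For small $\delta_*$, the functions $\pm C\delta_*e^{25x}(1+\eta)^{-3}$ are a supersolution and a subsolution on $1\le x\le4$. This proves \eqref{wx}, and with it \eqref{coef}. Integrating $w_{\eta\eta}=w_x/q$ from $\eta=\infty$ gives $x^{1/2}|w_\eta|\lesssim\delta_*(1+z)^{-2}$.

Now set $y=\int_0^\eta q^{-1}$, which is comparable to $\eta$, and $\bar u(x,y)=q(x,\eta)$. By \eqref{vM}, $\bar u$ solves \eqref{Pr}, and
\[
\bar v=-\eta_x=-q\int_0^\eta\frac{q_x}{q^2},\qquad \p_y=q\,\p_\eta,\qquad \p_x|_y=\p_x|_\eta-\bar v\,\p_\eta .
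\]
Here $q^{\pm1}\in\cM^0$ and $\bar v\in\cM^{1/2}$, so the change of variables and its inverse preserve the classes. Finally, $|\bar v|\lesssim\delta_*x^{-1/2}$ by \eqref{wx}. The bounds on $w$ now give \eqref{u0small} for $u^0_p=w/(1+q)$ and $v^0_p=\int_y^\infty u^0_{px}$.
\end{proof}

\section{Euler and Prandtl Correctors}

\subsection{Euler Layers}

\begin{lemma}\label{lemE}
For $g\in\cS^{1/2}$ there is a solution $[u_e,v_e]$ of \eqref{CR}, smooth on $\overline\Omega$, with $v_e(x,0)=g(x)$ and
\begin{equation}\label{Eest}
|\p_x^k\p_Y^j[u_e,v_e]|\le C_{k,j}(x+Y)^{-\frac12-k-j},\qquad x^{\frac12}|v_e|\lesssim\sup_{t\ge1}t^{\frac12}|g(t)| .
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ smoothly to $\mathbb R$, vanishing for $t\le\frac12$, by a fixed linear operator which is bounded from $C^k[1,2]$ to $C^k[\frac12,1]$ for every $k\ge0$ (see \cite{Seeley}). With $\zeta=x+iY$, define
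\[
u_e-iv_e=H(\zeta)=\frac1\pi\int_0^\infty\frac{g(t)}{\zeta-t}\ud t .
\]
Then \eqref{CR} holds, and $v_e$ is the Poisson integral of $g$. The Poisson integral of $|t|^{-1/2}$ is $\sqrt2\,\mathrm{Re}\,(-i\zeta)^{-1/2}$, which gives the second bound.

For the first we show that $|H^{(k)}(\zeta)|\le C_k|\zeta|^{-1/2-k}$, using only that $|g^{(k)}(t)|\le C_kt^{-1/2-k}$ for $t>0$. This hypothesis is invariant under $g\mapsto\lambda^{1/2}g(\lambda\,\cdot)$, so we may take $|\zeta|=1$. Split $g$ smoothly into a part supported in $[\frac14,4]$ and a part vanishing on $[\frac12,2]$. For the first part, $k+1$ integrations by parts leave the locally integrable kernel $\log(\zeta-t)$. For the second, $|\zeta-t|\ge\frac13(1+t)$, and we differentiate under the integral sign.
\end{proof}

\subsection{Prandtl Layers}

\begin{lemma}\label{lemP}
Let $f\in\cP^{3/2}$, $g\in\cS^{1/2}$, and let $U$ be compatible and rapidly decreasing. Then there is $u\in\cP^{1/2}$ with $\cL u=f$, $u(x,0)=g$ and $u(1,\cdot)=U$.
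\end{lemma}

\begin{proof}
For any smooth $u$, put $W=\bar uu-\bar u_y\int_0^yu=\bar u^2\,\p_y\big(\bar u^{-1}\int_0^yu\big)$. The inverse of this substitution is
\begin{equation}\label{inverse}
u=\frac W{\bar u}+\bar u_y\int_0^y\frac W{\bar u^2}.
\end{equation}
Insert $\bar u+su$ into \eqref{vM} and differentiate at $s=0$. Both sides vanish identically at $s=0$, so it does not matter whether $y$ or $\eta$ is held fixed. At fixed $\eta$ we have $\p_sy=-\bar u^{-1}\int_0^yu$, and hence $\frac12\p_s(Q^2)=W$. Since $\frac12(q^2)_{\eta\eta}=q_x$, we obtain
\[
\cL u=W_x-qW_{\eta\eta}-\frac{q_x}qW,
\]
where the right side is written in the variables $(x,\eta)$. The boundary value of $W$ is $(1-\delta)g$, and its initial value is rapidly decreasing. Lemma \ref{lemPar} and Proposition \ref{prop0} provide a solution $W\in\cP^{1/2}$. Then $u\in\cP^{1/2}$ by \eqref{inverse} and \eqref{rules}, because $\bar u_y\in\cP^{1/2}$.
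\end{proof}

\subsection{The Approximate Solution}

\begin{proof}[Proof of Theorem \ref{thmI}]
\textit{Step 1: The error for arbitrary correctors.} For the moment, let $u^1_p,\dots,u^{n+1}_p$ be any elements of $\cP^{1/2}$, and let $[u^i_e,v^i_e]$, $1\le i\le n+1$, be any fields produced by Lemma \ref{lemE}. With $v^i_p=\int_y^\infty u^i_{px}$, put
\begin{gather*}
u_E=1+\sum_{i=1}^{n+1}h^iu^i_e(x,hy),\qquad v_E=\sum_{i=1}^{n+1}h^{i-1}v^i_e(x,hy),\qquad [u_P,v_P]=\sum_{i=0}^{n+1}h^i[u^i_p,v^i_p],\\
u_R=u_E+u_P,\qquad v_R=-\int_0^yu_{Rx}.
\end{gather*}
The field $[u_E,v_E]$ is a potential flow. It therefore solves \eqref{NS1}--\eqref{NS3} exactly, with the Bernoulli pressure $P_E=\frac12(1-u_E^2-\eps v_E^2)$. Define
\begin{align}
P^a_p&=\int_y^\infty\big(u_Rv_{Px}+v_Rv_{Py}+u_Pv_{Ex}+v_Pv_{Ey}-\Delta_\eps v_P\big),\label{Pa}\\
R&=\big(u_Ru_{Px}+v_Ru_{Py}-u_{Pyy}\big)+u_Pu_{Ex}+v_Pu_{Ey}+h^2\big(P^a_{px}-u_{Pxx}\big).\label{defR}
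\end{align}
If $v_E+v_P$ vanishes on the wall, then $v_R=v_E+v_P$. In that case, subtracting the equations of the potential flow shows that $[u_R,v_R,P_E+\eps P^a_p]$ solves \eqref{NS2}--\eqref{NS3}, and solves \eqref{NS1} with error $R$.

Regard $h\in[0,1]$ as a variable. Say that a family is \emph{of class} $\cP^\beta$ or $\cM^\beta$ if it and each of its $h$-derivatives obey the corresponding bounds uniformly in $h$. For an Euler profile $e$ we have $\p_h^l[e(x,hy)]=y^l(\p_Y^le)(x,hy)$, so $e(x,hy)$ is of class $\cM^{1/2}$ by \eqref{Eest}. Thus, in this sense,
\[
u_E-1,\ v_E,\ u_R-\bar u\in\cM^{\frac12},\qquad v_R-\bar v\in\cM^1,\qquad u_P-u^0_p,\ v_P\in\cP^{\frac12}.
\]
By \eqref{rules}, the integrand in \eqref{Pa} is of class $\cP^{3/2}$, and $P^a_p$ is of class $\cP^1$. Subtracting $\bar uu^0_{px}+\bar vu^0_{py}-u^0_{pyy}=0$ from the first bracket in \eqref{defR}, we see in the same way that $R$ is of class $\cP^{3/2}$. It vanishes at $h=0$.

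\smallskip
\textit{Step 2: Choice of the correctors.} Since $u_E-1$ carries a factor $h$, the layer $u^i_p$ enters the Taylor coefficient of $h^i$ in $R$ only through the first bracket of \eqref{defR}. For $1\le i\le n$, this coefficient is therefore $\cL u^i_p-f^i$, where $f^i$ involves only $u^0_p,\dots,u^{i-1}_p$ and the Euler profiles of index at most $i$. Taking $u^i_p=0$ in Step 1 shows that $f^i\in\cP^{3/2}$.

For $i=1,\dots,n$ in turn, choose $[u^i_e,v^i_e]$ by Lemma \ref{lemE} with $g=-v^{i-1}_p(\cdot,0)$. Then choose $u^i_p$ by Lemma \ref{lemP} with $f=f^i$, $g=-u^i_e(\cdot,0)$ and $U=U_i$. To finish, choose $[u^{n+1}_e,v^{n+1}_e]$ with $g=-v^n_p(\cdot,0)$, and set
\[
u^{n+1}_p=-u^{n+1}_e(x,0)\,\p_y\big(ye^{-z^2}\big).
\]
This function has mean zero in $y$, so $v^{n+1}_p(x,0)=0$. Hence $u_R=1-\delta$ and $v_E+v_P=0$ on the wall. The expansion takes the form \eqref{exp1}--\eqref{exp3} with
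\begin{equation}\label{final}
\hat u^n_p=u^n_p+h\big(u^{n+1}_e+u^{n+1}_p\big),\qquad \hat v^n_p=v^n_p+v^{n+1}_e+hv^{n+1}_p
\end{equation}
and $\eps P^a_e=P_E+\sum_{i=1}^nh^iu^i_e$. The conditions on the profiles in \eqref{wall}--\eqref{inflow} are satisfied.

\smallskip
\textit{Step 3: Estimates.} The Taylor coefficients of $R$ now vanish through order $n$. By Taylor's formula, $h^{-n-1}R$ is bounded in $\cP^{3/2}$. Since $\varrho^{-1}\le\sqrt x\,(1+z)$, this gives $\|\varrho^{-1}D^kR\|_{L^2_y}\le C_nh^{n+1}x^{-3/4}$ for $k\le2$, and \eqref{Rest} follows.

For \eqref{Aest}, write
\begin{equation}\label{split}
[u_R-1,v_R]=[u^0_p,v^0_p+v^1_e]+h[a',b']+h[a'',b''],
\end{equation}
where $a',b'$ are bounded in $\cP^{1/2}$, and $a'',b''$ obey the first bound of \eqref{Eest} uniformly in $h$. The weights in \eqref{defA} satisfy
\[
\varrho^2\ge x^{-1}(1+z)^{-2}+x^{-\frac32},\qquad \Big(\frac{\sqrt x}y+h\varrho\Big)\varrho\ge x^{-\frac12}(1+z)^{-2}+hx^{-\frac32}.
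\]
By \eqref{u0small} and \eqref{Eest}, the first term of \eqref{split} contributes at most $C\delta_*+C_nh$ to $\mu$; note that $b_x$ enters $\bA_x$ with a factor $h$. The other two terms contribute $C_nh$, except that on the in-flow boundary
\[
y^{\frac12}|ha''(1,hy)|\le C_nh\,y^{\frac12}(1+hy)^{-\frac12}\le C_nh^{\frac12}.
\]
This bounds $\|\bA\|_{\cA}$. The operator $D$ preserves the classes $\cP^\beta$ and the first bound of \eqref{Eest}, so the same argument bounds $\Gamma\bA$ and $\Gamma^2\bA$ by $C_n$.
\end{proof}

\part*{\centerline{Chapter II: Estimates for the Remainder}}
\addcontentsline{toc}{part}{Chapter II: Estimates for the Remainder}

\section{Overview of Results}

The only system solved in this chapter is the Oseen system
\begin{equation}\label{Oseen}
\bw_x-\Delta_\eps\bw+\big(P_x,h^{-1}P_y\big)=\bF,\qquad \bw\text{ solenoidal},\qquad \bw|_{\p\Omega}=0 .
\end{equation}
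It is understood in the sense of distributions, for some pressure $P$.

Let $\cX$ be the space of functions which lie in $H^1(\Omega\cap\{x<M\})$ for every $M$, vanish on $\p\Omega$, and have finite norm $\|\cdot\|_{\cX}$. Let $\cE$ be its subspace of finite norm $\|\cdot\|_{\cE}$. These norms, and the dual norm of the first, are
\begin{gather*}
\|f\|_{\cX}=\|f_y\|+\|x^{\frac12}f_x\|,\qquad \|f\|_{\cE}=\|f\|_{\cX}+\|x^{\frac12}\nabla_\eps^2f\|,\\
\|F\|_*=\sup\Big\{\Big|\iint Fg\Big|:\ g\in C_c^\infty(\Omega),\ \|g\|_{\cX}\le1\Big\}.
\end{gather*}
They are applied to vectors componentwise. For solenoidal $\bw=(u,hv)$, the norm $\|\bw\|_{\cX}$ is equivalent to $\|u,v\|_{X_1}$. Given a parameter $\tau\in(0,1]$, define for $k=0,1,2$
\[
\|f\|_{\cE_k}=\sum_{j=0}^k\tau^j\|D^jf\|_{\cE},\qquad \|F\|_{\cF_k}=\|F\|_*+\sum_{j=0}^k\tau^j\|x^{\frac12}D^jF\| .
\]
The parameter $\tau$ compensates for the fact that $\Gamma\bA$ and $\Gamma^2\bA$ need not be small. Implicit constants do not depend on it.

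\begin{theorem}\label{thmII}
Let $k\in\{0,1,2\}$.
\begin{itemize}
\item[(a)] For $\bF\in\cF_k$, the system \eqref{Oseen} has exactly one solution $\bw=\cG\bF$ in $\cE$, and
\[
\|\cG\bF\|_{\cE_k}\lesssim\|\bF\|_{\cF_k}.
\]
\item[(b)] If $\|\bA\|_{\cA}\le\mu$ and $\|\Gamma\bA\|_{\cA}+\|\Gamma^2\bA\|_{\cA}\le K$, then for solenoidal $\bw$,
\[
\|T_{\bA}\bw+T_{\bw}\bA\|_{\cF_k}\lesssim(\mu+\tau K)\|\bw\|_{\cE_k}.
\]
\item[(c)] For solenoidal $\bw,\bw'$,
\[
\|T_{\bw}\bw'\|_{\cF_k}\lesssim h^{-\frac12}\|\bw\|_{\cE_k}\|\bw'\|_{\cE_k}.
\]
\end{itemize}
\end{theorem}

The case $k=0$ already suffices to solve the nonlinear problem. We use $k=2$ only to recover the full norm $Z$, through Lemma \ref{lemZ}.

\section{The Function Spaces}

\subsection{Basic Inequalities}

Fix a smooth function $\chi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $M\ge1$, let $\chi_M(x)=\chi(M^{-1}\log x)$, so that $x|\chi_M'|+x^2|\chi_M''|\lesssim M^{-1}$.

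\begin{lemma}\label{lemB}
For $f\in\cX$,
\begin{equation}\label{B1}
\|f\|_{L^2_y}\le\sqrt{\log x}\,\|f\|_{\cX},\qquad \|\varrho f\|+\|\chi_Mf\|_{\cX}\lesssim\|f\|_{\cX}.
\end{equation}
Consequently $\|F\|_{\cF_0}\lesssim\|\varrho^{-1}F\|$ for any $F$. For $f\in\cE$,
\begin{equation}\label{B2}
\|f_y\|_{L^2_y}\lesssim x^{-\frac12}\|f\|_{\cE},\qquad |f|\lesssim\Big(\frac{\log x}x\Big)^{\frac14}\|f\|_{\cE}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the Cauchy-Schwarz inequality applied to $f=\int_1^xf_x$. It implies $\|x^{-3/4}f\|\lesssim\|f\|_{\cX}$, and Hardy's inequality in $y$ then bounds $\varrho f$. It also implies
\begin{equation}\label{logcut}
\|x^{\frac12}\chi_M'f\|^2\lesssim\|f\|_{\cX}^2\,\frac1{M^2}\int_1^{e^M}\frac{\log x}x\ud x=\frac12\|f\|_{\cX}^2,
\end{equation}
which bounds $\chi_Mf$. The statement about $F$ follows by duality and from $\varrho\le2x^{-1/2}$. For $f\in\cE$, integrate the identity
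\[
\frac{\mathrm d}{\mathrm dx}\int xf_y^2\ud y=\int f_y^2\ud y-2\int xf_xf_{yy}\ud y
\]
from $x=1$, where $f_y=0$. This gives the first bound in \eqref{B2}, and the second follows by interpolation with \eqref{B1}.
\end{proof}

The next lemma supplies the first factor in \eqref{idea1}.

\begin{lemma}\label{lemV}
If $\bw=(u,hv)\in\cX$ is solenoidal, then $\|v\|_{L^2_xL^\infty_y}\le4h^{-\frac12}\|x^{\frac12}\bw_x\|$.
\end{lemma}

\begin{proof}
Let $g(x)=x^{1/2}\|\bw_x\|_{L^2_y}$, and note that $|\bw_x|^2=v_y^2+h^2v_x^2$. Average $v$ over vertical segments of length $\ell=x/h$:
\[
\tilde v(x,y)=\int_0^1v(x,y+s\ell)\ud s,\qquad \tilde v_x=\int_0^1\Big(v_x+\frac shv_y\Big)(x,y+s\ell)\ud s .
\]
By the Cauchy-Schwarz inequality,
\[
|v-\tilde v|\le\ell^{\frac12}\|v_y\|_{L^2_y}\le h^{-\frac12}g(x),\qquad |\tilde v_x|\le\sqrt2\,\ell^{-\frac12}h^{-1}\|\bw_x\|_{L^2_y}=\sqrt2\,h^{-\frac12}\frac{g(x)}x .
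\]
Moreover $|\tilde v|\le\ell^{-1/2}\|v\|_{L^2_y}$, which tends to zero as $x\to\infty$ by \eqref{B1}. Integrating $\tilde v_x$ from infinity, we find
\[
h^{\frac12}\|v\|_{L^\infty_y}\le g(x)+\sqrt2\int_x^\infty g(t)\frac{\ud t}t .
\]
Hardy's inequality completes the proof.
\end{proof}

\subsection{Embedding into the Space $Z$}

\begin{lemma}\label{lemZ}
If $\bw=(u,hv)\in\cE_2$ is solenoidal, then $[u,v]\in Z$ and $\|u,v\|_Z\lesssim\tau^{-2}\|\bw\|_{\cE_2}$.
\end{lemma}

\begin{proof}
Normalize $\sum_{j\le2}\|D^j\bw\|_{\cE}=1$. Since $(x-1)^k\p_x^k$ is a polynomial of degree $k$ in $D$,
\begin{equation}\label{Z1}
\|x^k\p_x^ku_y\|_{L^2(x\ge\frac32)}+\|x^{k+\frac12}\p_x^{k+1}\bw\|_{L^2(x\ge\frac32)}\lesssim1,\qquad k=0,1,2 .
\end{equation}
As $v_y=-u_x$, this bounds the norms $X_2$, $X_3$ and $Y_3$. Together with $\eps\|\nabla^2\bw\|\le\|\nabla_\eps^2\bw\|$, it bounds $\eps\|u,v\|_{Y_2}$. The norm $X_1$ and the term with $N_6$ are bounded by $\|\bw\|_{\cE}$, the latter through \eqref{B2}. The term with $N_7$ is controlled by \eqref{Z1}, because $\|hv_{xx}\|^2_{L^\infty_y}\le2\|\bw_{xx}\|_{L^2_y}\|u_{xxx}\|_{L^2_y}$.

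For the pointwise terms, apply
\[
\|Df\|_{L^2_y}^2\le2\|x^{-\frac12}Df\|\,\|x^{\frac12}\p_xDf\|\le2\|f\|_{\cX}\|Df\|_{\cX}
\]
to $f=\bw$ and $f=D\bw$, and apply \eqref{B2} to $Du$. For $x\ge2$ this gives
\[
x\|\bw_x\|_{L^2_y}+x^2\|\bw_{xx}\|_{L^2_y}+x^{\frac32}\|u_{xy}\|_{L^2_y}\lesssim1 .
\]
Interpolation in $y$, with $v_{xy}=-u_{xx}$, yields $|u_x|\lesssim x^{-5/4}$ and $|hv_x|\lesssim x^{-3/2}$ for $x\ge2$. By \eqref{B2}, $\bw$ is bounded and vanishes at $x=\infty$. Integrating from infinity gives $|u|\lesssim x^{-1/4}$ and $|hv|\lesssim x^{-1/2}$ on $\Omega$.

It remains to approximate $\bw$ by test fields. The stream function $\psi=-\int_1^xv$ satisfies $\bw=(\psi_y,-h\psi_x)$ and $\|h\psi\|_{L^2_y}\lesssim x\sqrt{\log x}$. Let $\bw_M$ be the field with stream function $\chi_M\psi$. The calculation \eqref{logcut} shows that $\bw_M$ is bounded in $\cX$, so it converges weakly to $\bw$ as $M\to\infty$. Each $\chi_M\psi$ lies in $H^2_0$ of a half-strip, so $\bw_M$ is in the closure of the solenoidal test fields. This closure is a closed subspace, hence weakly closed, and it contains $\bw$.
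\end{proof}

\section{The Oseen System}

\subsection{Stokes Estimate}

We quote one elliptic result, see \cite[Theorem 2]{BR} or \cite[Section 7.3]{Grisvard}: \textit{on a bounded convex polygon, $\Delta^2$ is an isomorphism from $H^3\cap H^2_0$ onto $H^{-1}$.} We need it only for rectangles.

\begin{lemma}\label{lemS}
Let $\bw$ solve \eqref{Oseen} with $\nabla\bw\in L^2$, and let $\beta\in\{0,\frac12\}$. Then
\[
\|x^\beta\nabla_\eps^2\bw\|\lesssim\|x^\beta(\bF-\bw_x)\|+\|\nabla_\eps\bw\|,
\]
and in particular the left side is finite if the right side is.
\end{lemma}

\begin{proof}
Use the variables $(\xi,y)$ with $\xi=(x-1)/h$, in which $\nabla_\eps$ is the usual gradient and $\Omega$ is the first quadrant. Write $\bw=(\psi_y,-\psi_\xi)$, where $\psi$ and $\nabla\psi$ vanish on the boundary. With $\mathbf f=\bF-\bw_x$, we have $\Delta^2\psi=\p_\xi f_2-\p_yf_1$.

Tile the quadrant by squares $S$ of side $r$. Let $S^*$ be the part of the quadrant inside the concentric square of side $3r$. We claim that
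\begin{equation}\label{local}
\|\nabla_\eps^2\bw\|_{L^2(S)}\lesssim\|\mathbf f\|_{L^2(S^*)}+r^{-1}\|\nabla_\eps\bw\|_{L^2(S^*)} .
\end{equation}
By scaling we may take $r=1$, and then $S^*$ is a translate of one of four rectangles. If $S$ does not touch the boundary, subtract a suitable affine function from $\psi$. In all cases, Poincar\'e's inequality gives $\|\psi\|_{H^2(S^*)}\lesssim\|\nabla_\eps\bw\|_{L^2(S^*)}$. Let $\theta$ be a cut-off equal to $1$ on $S$ and supported inside the larger square. Then $\theta\psi\in H^2_0(S^*)$, and as $[\Delta^2,\theta]$ has order three,
\[
\|\Delta^2(\theta\psi)\|_{H^{-1}(S^*)}\lesssim\|\mathbf f\|_{L^2(S^*)}+\|\psi\|_{H^2(S^*)} .
\]
The quoted result gives \eqref{local}.

For $L=1,2,4,\dots$, take $r=\frac14\sqrt L$ and sum the square of \eqref{local} over the tiles which meet $\{L<x<2L\}$. The corresponding $S^*$ overlap boundedly and lie in $\{L/2<x<3L\}$. Multiply by $L^{2\beta}$ and sum over $L$.
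\end{proof}

\subsection{Positivity Estimate}

\begin{proposition}\label{propPos}
Let $\bw=(u,w_2)$ solve \eqref{Oseen}, with $\nabla\bw\in L^2$, $x^{1/2}\bF\in L^2$ and $F_2w_2\in L^1$. Then $\bw\in\cE$, and
\begin{equation}\label{pos}
\|\bw\|_{\cE}^2\lesssim\|x^{\frac12}\bF\|^2+\|u_y\|^2+\Big|\iint F_2w_2\Big| .
\end{equation}
If $\bF=0$, then $\bw=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemS} with $\beta=0$, both $\nabla^2\bw$ and $\nabla P$ lie in $L^2$. So does $\bw/x$, by Hardy's inequality. For $L\ge0$, use the bounded weight
\[
m(x)=\frac{(1+L)x}{L+x},\qquad 0\le m'\le1,\qquad 0\le-m''\le2m',\qquad m'=O(x^{-2}).
\]
Multiply \eqref{Oseen} by the field
\[
m\bw_x+(0,m'w_2)=\big(-\p_y(mv),\,h\p_x(mv)\big)\in L^2 .
\]
The function $mv$ vanishes on $\p\Omega$, and its gradient is an $L^2$-limit of gradients of test functions, so the pressure contributes nothing. The bounds above also exclude boundary terms at infinity. As $\bw_x=0$ on $y=0$ and $\bw_y=0$ on $x=1$, integration by parts gives
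\begin{align*}
\iint\bw_x\cdot\big(m\bw_x+(0,m'w_2)\big)&=\iint m|\bw_x|^2-\frac12\iint m''w_2^2,\\
-\iint\Delta_\eps\bw\cdot m\bw_x&=\frac12\iint m'\big(\eps|\bw_x|^2-|\bw_y|^2\big)+\frac\eps2\int_{x=1}|\bw_x|^2\ud y,\\
-\iint\Delta_\eps w_2\,m'w_2&=\iint m'\big(\eps w_{2x}^2+w_{2y}^2\big)+\eps\iint m''w_2w_{2x}.
\end{align*}
Add these identities and use $\eps|m''w_2w_{2x}|\le-\frac12m''w_2^2+\eps m'w_{2x}^2$. The only negative term left is the one containing $u_y$, and so
\[
\iint m|\bw_x|^2\le\frac12\iint m'u_y^2+\iint m\,\bF\cdot\bw_x+\iint m'F_2w_2 .
\]
If $\bF=0$, take $L=0$. Then $m=1$, so $\bw_x=0$ and $\bw=0$. In general, apply Young's inequality and let $L\to\infty$, so that $m\uparrow x$ and $m'\to1$. We obtain
\[
\|x^{\frac12}\bw_x\|^2\le\|u_y\|^2+\|x^{\frac12}\bF\|^2+2\iint F_2w_2 .
\]
As $w_{2y}=-hu_x$, this bounds $\|\bw\|_{\cX}$. Lemma \ref{lemS} with $\beta=\frac12$ now gives \eqref{pos}.
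\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thmII}(a) for $k=0$]
Uniqueness is contained in Proposition \ref{propPos}. For existence, first replace $\bF$ by $\chi_M\bF$. By Poincar\'e's inequality in $x$, this force is a bounded functional for the norm $\|\nabla_\eps\cdot\|$. The operator $\p_x$ is skew-symmetric, so the Lax-Milgram lemma gives a weak solution among the solenoidal $H^1_0$ fields on each rectangle $(1,L)\times(0,L)$. These solutions satisfy the energy identity. A weak limit as $L\to\infty$ is a solution $\bw$ on $\Omega$, with a pressure given by de Rham's theorem, and
\[
\|\nabla_\eps\bw\|^2\le\iint\chi_M\bF\cdot\bw .
\]
Proposition \ref{propPos} shows that $\bw\in\cE$. Since $\chi_Mw_i$ lies in $H^1_0$ of a half-strip, it can be used as a test function in the norm $\|\cdot\|_*$. Thus $|\iint\chi_MF_iw_i|\lesssim\|\bF\|_*\|\bw\|_{\cX}$ for $i=1,2$, by \eqref{B1}. Inserting this and the energy inequality into \eqref{pos} gives
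\[
\|\bw\|_{\cE}^2\lesssim\|x^{\frac12}\bF\|^2+\|\bF\|_*\|\bw\|_{\cE}.
\]
Hence $\|\bw\|_{\cE}\lesssim\|\bF\|_{\cF_0}$ uniformly in $M$. A weak limit as $M\to\infty$ is the required solution.
\end{proof}

\subsection{Higher Order Bounds}

Given a solution $\bw=(u,w_2)$ of \eqref{Oseen} and $1\le\lambda\le2$, set
\[
\bH_\lambda=\big(F_1-u_x+(1+\lambda^{-1})u_{yy},\ \ w_{2x}-(1+\lambda)\eps w_{2xx}\big).
\]

\begin{lemma}\label{lemD}
Let $\bw\in\cE$ solve \eqref{Oseen}, and suppose that $\Lambda:=\|\bw\|_{\cE}+\|x^{1/2}\bF\|+\|x^{1/2}D\bF\|$ is finite. Then $\Gamma\bw\in\cE$, $\|\Gamma\bw\|_{\cE}\lesssim\Lambda$, and $\Gamma\bw$ solves \eqref{Oseen} with the force $D\bF+\bH_1$.
\end{lemma}

\begin{proof}
For $1<\lambda\le2$, let $f^\lambda(x,y)=f(1+\lambda(x-1),y)$. These dilations preserve $\Omega$, and they are uniformly bounded on $L^2$ with any fixed power of $x$ as weight. Moreover
\begin{equation}\label{dq}
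\frac{f^\lambda-f}{\lambda-1}=\frac1{\lambda-1}\int_1^\lambda(Df)^t\,\frac{\ud t}t .
\end{equation}
The field $\bw_\lambda=(\lambda^{-1}u^\lambda,w_2^\lambda)$ is solenoidal. Direct substitution shows that, with the pressure $P^\lambda$, it solves \eqref{Oseen} with the force $(\bF+(\lambda-1)\bH_\lambda)^\lambda$. Put
\[
\bd=\frac{\bw^\lambda-\bw}{\lambda-1},\qquad \bq=\frac{\bw_\lambda-\bw}{\lambda-1}=\bd-(\lambda^{-1}u^\lambda,0),\qquad \bG=\frac{\bF^\lambda-\bF}{\lambda-1}+(\bH_\lambda)^\lambda .
\]
Then $\bq\in\cE$ solves \eqref{Oseen} with the force $\bG$. By \eqref{dq},
\[
\|x^{\frac12}\bG\|\lesssim\Lambda,\qquad \|x^{-\frac12}\bd\|\lesssim\|x^{-\frac12}D\bw\|\lesssim\Lambda .
\]
The second bound controls the last two terms of \eqref{pos} for $\bq$. Indeed $q_2=d_2$, so $\iint|G_2q_2|\lesssim\Lambda^2$, and
\[
\|q_{1y}\|^2\lesssim\Lambda^2+\|d_{1y}\|^2\le\Lambda^2+\|x^{-\frac12}d_1\|\,\|x^{\frac12}d_{1yy}\|\lesssim\Lambda^2+\Lambda\|\bq\|_{\cE}.
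\]
Proposition \ref{propPos} now gives $\|\bq\|_{\cE}\lesssim\Lambda$, uniformly in $\lambda$. As $\lambda\downarrow1$, we have $\bq\to\Gamma\bw$ and $\bG\to D\bF+\bH_1$ in the sense of distributions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}(a) for $k=1,2$]
Apply Lemma \ref{lemD} to $\bw=\cG\bF$. If $k=2$, apply it again to $\Gamma\bw$; this is allowed because
\[
\|x^{\frac12}D\bH_1\|\lesssim\|x^{\frac12}D\bF\|+\|\bw\|_{\cE}+\|D\bw\|_{\cE}.
\]
We obtain $\|D^j\bw\|_{\cE}\lesssim\|\bF\|_*+\sum_{i\le j}\|x^{1/2}D^i\bF\|$ for $j\le k$. Multiply by $\tau^j$ and sum.
\end{proof}

\section{Profile Terms and Nonlinearity}

We begin with the precise form of \eqref{idea2}.

\begin{lemma}\label{lemJ}
Let $a,b$ belong to $H^1$ on bounded subsets of $\Omega$, with $a_x+b_y=0$, and let $B=\int_1^xb$. Suppose that $|B|\le\mu\sqrt x$ and $|a(1,y)|\le\mu y^{-1/2}$. Then $\|af_x+bf_y\|_*\lesssim\mu\|f\|_{\cX}$ for all $f\in\cX$.
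\end{lemma}

\begin{proof}
We have $b=B_x$ and $a=a(1,y)-B_y$. For $g\in C_c^\infty(\Omega)$ it follows that
\[
\iint(af_x+bf_y)g=\iint B\,(f_xg_y-f_yg_x)+\iint a(1,y)f_xg .
\]
Indeed, for smooth $f$ the mixed derivatives cancel upon integration by parts, and the general case follows by density. The first term on the right is at most $\mu\|f\|_{\cX}\|g\|_{\cX}$. For the second, use $y^{-1/2}\le x^{1/2}(y^{-1}+x^{-1})$ and Hardy's inequality in each variable.
\end{proof}

\begin{lemma}\label{lemT}
For solenoidal fields $\bA=(a,hb)$ and $\bw=(u,hv)$, and a scalar $f$,
\begin{gather}
\|T_{\bA}f\|_{\cF_0}\lesssim\|\bA\|_{\cA}\|f\|_{\cX},\qquad \|T_{\bw}\bA\|_{\cF_0}\lesssim\|\bA\|_{\cA}\|\bw\|_{\cX},\label{T1}\\
\|T_{\bw}f\|_{\cF_0}\lesssim\|\bw\|_{\cE}\|f\|_{\cX}+h^{-\frac12}\|\bw\|_{\cX}\|f\|_{\cE}.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=\|\bA\|_{\cA}$. By \eqref{defA}, $\|x^{1/2}T_{\bA}f\|\le\mu\|f\|_{\cX}$ and $|\int_1^xb|\le2\mu\sqrt x$. So Lemma \ref{lemJ} gives the first bound in \eqref{T1}.

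Next, $T_{\bw}\bA=u\bA_x+(va_y,-hva_x)$, and therefore
\[
\varrho^{-1}|T_{\bw}\bA|\lesssim\mu\Big(\varrho|\bw|+\sqrt x\,\frac{|v|}y\Big).
\]
By Hardy's inequality, $\|x^{1/2}v/y\|\le2\|x^{1/2}u_x\|$. The second bound in \eqref{T1} now follows from Lemma \ref{lemB}.

For \eqref{T2}, apply \eqref{B2} and Lemma \ref{lemV} to the right side of
\[
\|x^{\frac12}T_{\bw}f\|\le\|u\|_{L^\infty}\|x^{\frac12}f_x\|+\|v\|_{L^2_xL^\infty_y}\,\sup_xx^{\frac12}\|f_y\|_{L^2_y}.
\]
Finally, $u(1,y)=0$ and $|\int_1^xv|\le\sqrt x\,\|v\|_{L^2_xL^\infty_y}$. So Lemmas \ref{lemJ} and \ref{lemV} give $\|T_{\bw}f\|_*\lesssim h^{-1/2}\|\bw\|_{\cX}\|f\|_{\cX}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}(b) and (c)]
By \eqref{Leib},
\[
D^jT_{\bw}f=\sum_{i=0}^j\binom jiT_{\Gamma^i\bw}D^{j-i}f,
\]
and likewise with $\bA$ in place of $\bw$. Each $\Gamma^i\bw$ is solenoidal, and $\tau^i\|\Gamma^i\bw\|_{\cE}\lesssim\|\bw\|_{\cE_k}$ for $i\le k$. Each component of $D^i\bA$ is a linear combination of the same component of $\bA,\Gamma\bA,\dots,\Gamma^i\bA$. So Lemma \ref{lemT} applies to every term. Multiply by $\tau^j$ and sum over $j\le k$. In (b), every term in which a derivative falls on $\bA$ retains a spare factor of $\tau$, which gives the constant $\mu+\tau K$.
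\end{proof}

\part*{\centerline{Chapter III: Existence and Uniqueness}}
\addcontentsline{toc}{part}{Chapter III: Existence and Uniqueness}

\section{Overview of Results}

Write $(U^\eps,hV^\eps)=(1,0)+\bA+\bw$ and $\bR=(R,0)$, with $\bA$ and $R$ as in Theorem \ref{thmI}. After multiplying \eqref{NS2} by $h$, we see that \eqref{NS1}--\eqref{NS3}, with $\bw=0$ on $\p\Omega$, is the system \eqref{Oseen} with the force
\begin{equation}\label{force}
\bF(\bw)=-\bR-T_{\bA}\bw-T_{\bw}\bA-T_{\bw}\bw .
\end{equation}
We solve this problem for arbitrary $\bA$ and $\bR$ of suitable size.

\begin{theorem}\label{thmIII}
There are universal constants $\mu_0,c_0>0$ with the following property. Suppose that $\|\bA\|_{\cA}\le\mu_0$ and $\|\Gamma\bA\|_{\cA}+\|\Gamma^2\bA\|_{\cA}\le K$, and set $\tau=\min\{1,\mu_0/K\}$. Suppose that
\[
r:=\|\bR\|_{\cF_2}\le c_0h^{\frac12}.
\]
Then \eqref{Oseen}, \eqref{force} has a solution with $\|\bw\|_{\cE_2}\lesssim r$. Every solution $\bw'=(u',hv')$ with $[u',v']\in Z$ and $\|\bw'\|_{\cX}\le c_0h^{1/2}$ is equal to $\bw$.
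\end{theorem}

\section{The Contraction}

\begin{proof}[Proof of Theorem \ref{thmIII}]
\textit{Step 1: Existence.} Let $\Phi(\bw)=\cG\bF(\bw)$. By Theorem \ref{thmII} and \eqref{T2}, there is a universal $C_0\ge1$ such that, for $k=0,2$ and for solenoidal fields, $\|\Phi(0)\|_{\cE_k}\le C_0r$ and
\begin{align}
\|\Phi(\bw)-\Phi(\bw')\|_{\cE_k}&\le C_0\Big(2\mu_0+h^{-\frac12}\big(\|\bw\|_{\cE_k}+\|\bw'\|_{\cE_k}\big)\Big)\|\bw-\bw'\|_{\cE_k},\label{Lip}\\
\|\Phi(\bw)\|_{\cE}&\le C_0r+C_0\big(2\mu_0+h^{-\frac12}\|\bw\|_{\cX}\big)\|\bw\|_{\cE}.\label{tame}
\end{align}
Take $\mu_0=1/(8C_0)$ and $c_0=1/(16C_0^2)$. Let $\mathcal B_k$ be the set of solenoidal fields with $\|\bw\|_{\cE_k}\le2C_0r$. By \eqref{Lip}, $\Phi$ has Lipschitz constant at most $\frac12$ on $\mathcal B_k$, and hence maps $\mathcal B_k$ into itself. It therefore has a fixed point $\bw\in\mathcal B_2$, which is also its only fixed point in the larger set $\mathcal B_0$.

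\smallskip
\textit{Step 2: Uniqueness.} Let $\bw'$ be as in the statement. Since $u'$ and $x^{1/2}v'$ are bounded, $x^{1/2}T_{\bw'}\bw'\in L^2$. With \eqref{T1}, this shows that $x^{1/2}\bF(\bw')\in L^2$, and Lemma \ref{lemS} gives $\bw'\in\cE$. Then $\bF(\bw')\in\cF_0$ by Lemma \ref{lemT}, and $\bw'=\Phi(\bw')$ by Theorem \ref{thmII}(a). From \eqref{tame} we get $\|\bw'\|_{\cE}\le C_0r+\frac12\|\bw'\|_{\cE}$. Thus $\bw'\in\mathcal B_0$, and $\bw'=\bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take the profiles of Theorem \ref{thmI}. Choose $\delta_0$ so small that this theorem applies and $C\delta_0\le\mu_0/2$ in \eqref{Aest}. By \eqref{Rest} and Lemma \ref{lemB}, $\|\bR\|_{\cF_2}\le C_nh^{n+1}$. The hypotheses of Theorem \ref{thmIII} therefore hold for $\eps\le\eps_0$, with $K=C_n$. Let $\bw$ be the resulting solution, and define the remainder by
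\[
\bw=\eps^{\frac n2+\gamma}(u,hv).
\]
By Lemma \ref{lemZ}, $[u,v]\in Z$ and $\|u,v\|_Z\le C_n\eps^{-\frac n2-\gamma}h^{n+1}$, which is \eqref{mainest}. The remainder vanishes on $\p\Omega$. By Lemma \ref{lemB}, it tends to zero as $x\to\infty$, and it lies in $H^1_y$ for each $x$, so it also tends to zero as $y\to\infty$. The uniqueness assertion is that of Theorem \ref{thmIII}, because $\|\bw\|_{\cX}$ is comparable to $\eps^{\frac n2+\gamma}\|u,v\|_{X_1}$.

For the corollary, use \eqref{mainest} with $N_4=0$ to obtain $|w_1|\le C_nh^{n+1}x^{-1/4}$ and $|w_2|\le C_nh^{n+1}x^{-1/2}$. By \eqref{split},
\[
U^{NS}-1-u^0_p=h(a'+a'')+w_1,\qquad V^{NS}-h(v^0_p+v^1_e)=h^2(b'+b'')+w_2,
\]
and $a',a'',b',b''$ are bounded by $C_nx^{-1/2}$. Since $n\ge1$, both estimates follow.
\end{proof}

\end{document}
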